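\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Matrix factorizations of small size]{Matrix factorizations of small size on hypersurfaces of high multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a power series in $n$ variables over a field of positive characteristic.
We prove that if the order of $W$ is large, then $W$ is a sum of $\lceil n/2\rceil+1$ products of non-units, and that this number is optimal for even $n$.
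Thus every hypersurface of high multiplicity has a matrix factorization of only twice the minimal size predicted by Buchweitz, Greuel and Schreyer.
We also show that, in even dimension, the local form of their conjecture can be tested on any family of isolated singularities of unbounded multiplicity.
In characteristic zero we prove that $\lceil 3n/4\rceil$ products suffice.
\end{abstract}

\maketitle

\section{Introduction}

Eisenbud \cite{E80} introduced matrix factorizations in order to describe the maximal Cohen-Macaulay modules over a hypersurface.
Let $S=k[[x_1,\dots,x_n]]$, with maximal ideal $\m$, and let $0\neq W\in\m^2$.
Write $\mu(W)$ for the least $m\geq1$ for which there are $m\times m$ matrices $\phi,\psi$ with entries in $\m$ and $\phi\psi=\psi\phi=W\cdot\mathrm{id}$.
Equivalently, $\mu(W)$ is the least number of generators of a non-free maximal Cohen-Macaulay module over $S/(W)$.
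For a split non-degenerate quadric, Kn\"orrer periodicity \cite{K87} gives $\mu(W)=2^{\lceil n/2\rceil-1}$.
Buchweitz-Greuel-Schreyer \cite{BGS87} conjectured that quadrics are extremal.
Their conjecture was formulated for graded modules. Its local form for an isolated singularity reads
\begin{equation}\label{BGS}
\mu(W)\geq 2^{\lceil n/2\rceil-1}.
\end{equation}
We refer to \cite{Er21} for background, and for the graded conjecture in the case of generic forms of given strength.

Upper bounds for $\mu(W)$ come from expressions $W=f_1g_1+\dots+f_sg_s$ with $f_i,g_i\in\m$, each of which yields a factorization of size $2^{s-1}$.
Adapting the terminology of Ananyan-Hochster \cite{AH20}, we call the least such $s$ the \emph{strength} of $W$, and denote it by $s(W)$.
One always has $s(W)\leq n$, so that $\mu(W)\leq2^{n-1}$, which is roughly the square of the bound (\ref{BGS}).
It is therefore natural to ask
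\emph{whether the exponent $n/2$ is peculiar to quadrics and similar special equations, or whether an arbitrary hypersurface of high multiplicity attains it.}

Two known results point to an exponent close to $n$.
First, if only homogeneous factors are allowed, then a general form of large degree in characteristic zero requires $n-1$ products, by a theorem of Ballico-Bik-Oneto-Ventura \cite{BBOV23}.
Second, one can produce factorizations from finite free complexes with homology of finite length.
The complexes of Iyengar-Walker \cite{IW18} lower the base $2$ only to about $1.96$, and by VandeBogert \cite{V26} no such complex has rank below $2^n$ in characteristic two.
In this paper we show that the exponent $n/2$ is nevertheless attained in positive characteristic.

\begin{thm}[Theorems \ref{upper} and \ref{lower}]\label{main}
Let $k$ be a field of characteristic $p>0$, and let $N\geq n(p-1)+p+2$.
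Then every non-zero $W\in\m^N$ satisfies
\[
s(W)\leq\lceil n/2\rceil+1,\qquad \mu(W)\leq2^{\lceil n/2\rceil}.
\]
If $n$ is even, then the maximum of $s(W)$ on $\m^N$ is exactly $n/2+1$.
\end{thm}

Over an arbitrary field we obtain $s(W)\leq\lceil3n/4\rceil$ for all $W\in\m^{n+4}$.
In both cases we start from an expression of \emph{zero} as a short sum of products whose factors generate an $\m$-primary ideal, and then perturb it.

The same idea applies to arbitrary matrix factorizations.
In positive characteristic it shows that $\mu(W)\leq2\mu(V)$ whenever $V$ is an isolated singularity and the order of $W$ is large enough (Theorem \ref{universal}).
As an application, the inequality (\ref{BGS}) for all even $n$ follows from an asymptotic bound for any one family of hypersurfaces of unbounded multiplicity, such as the Fermat hypersurfaces (Corollary \ref{test}).

We do not prove or disprove (\ref{BGS}) itself.
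For odd $n$ in positive characteristic we determine the maximal strength only up to $1$, and in characteristic zero it is left between $\lfloor n/2\rfloor+1$ and $\lceil3n/4\rceil$.

Our ingredients have classical sources.
The perturbation arguments are variants of Tougeron's implicit function theorem \cite{T72}.
The use of Frobenius powers to satisfy quadratic relations goes back to the constructions of vector bundles of low rank by Tango \cite{Ta76} and Mohan Kumar-Peterson-Rao \cite{KPR02}.
The four-variable identity used in characteristic zero is the well-known morphism from $\mathbb{P}^3$ to the Klein quadric attached to the null-correlation bundle. For related questions on heights of ideals see \cite{EHU04}.
The lower bound rests on a vanishing theorem for a variant of Hochster's theta pairing \cite{H81}; in characteristic zero this pairing is described topologically in \cite{BvS12}.

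The paper is arranged as follows.
Section 2 recalls what we need about matrix factorizations.
Section 3 contains the upper and lower bounds for the strength.
Section 4 compares the factorizations of different hypersurfaces.
Section 5 is devoted to examples.

\section{Matrix factorizations and their Euler pairing}

We recall some standard constructions, for which we refer to \cite{E80} and \cite[Chapters 7 and 12]{Y90}.
Throughout, $S=k[[x_1,\dots,x_n]]$, and the value $W=0$ is allowed unless it is excluded.

\begin{defn}
A \emph{matrix factorization} of $W\in S$ of \emph{size} $m\geq1$ is a $\mathbb{Z}/2$-graded module $P=P^0\oplus P^1$, with $P^0$ and $P^1$ free of rank $m$, together with an odd endomorphism $d$ such that $d^2=W\cdot\mathrm{id}$.
It is \emph{reduced} if $d(P)\subset\m P$, and \emph{contractible} if $dh+hd=\mathrm{id}$ for some odd $h$.
It is \emph{punctual} if its localization at every prime other than $\m$ is contractible.
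\end{defn}

We write $P=(\phi,\psi)$, where $\phi$ and $\psi$ are the two components of $d$.
If $P$ and $P'$ are factorizations of the same element, then $\Hom(P,P')$ is a $\mathbb{Z}/2$-graded complex.
In particular, $\End(P)$ has the differential $\partial=[d,\cdot\,]$, the graded commutator with $d$.
If $P$ is punctual, then $H(\End(P))$ has finite length.

We call $0\neq V\in\m^2$ an \emph{isolated singularity} if $S/(V)$ is regular away from $\m$.
Every factorization of such a $V$ is punctual.
Indeed, after localizing at a prime other than $\m$, either $V$ is a unit, or the cokernel of $\phi$ is a maximal Cohen-Macaulay module over a regular local ring, and so is free or zero.
In both cases the factorization is a direct sum of copies of $(1,V)$ and $(V,1)$.

The graded tensor product of factorizations of $W$ and $W'$, of sizes $m$ and $m'$, is a factorization of $W+W'$ of size $2mm'$.
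It is reduced if both factors are reduced, and contractible if one of them is contractible.
Given $f_i,g_i\in\m$, the \emph{Koszul factorization}
\[
K(f,g)=(f_1,g_1)\otimes\dots\otimes(f_s,g_s)
\]
is thus a reduced factorization of $\sum f_ig_i$ of size $2^{s-1}$.

\begin{lem}\label{koszul}
Let $J=(f_1,\dots,f_s,g_1,\dots,g_s)$ be $\m$-primary, and put $K=K(f,g)$.
\begin{itemize}
\item[a)] The factorization $K$ is punctual.
\item[b)] If $2s=n$, then $H^0(\End(K))\cong S/J$ and $H^1(\End(K))=0$.
\end{itemize}
\end{lem}

\begin{proof}
For the factorization $(f_i,g_i)$, write $d=f_ie_{10}+g_ie_{01}$ in terms of matrix units. Then
\[
\partial(e_{01})=f_i\cdot\mathrm{id},\qquad\partial(e_{10})=g_i\cdot\mathrm{id},\qquad\partial(e_{00})=f_ie_{10}-g_ie_{01}.
\]
The first two formulas show that $(f_i,g_i)$ is contractible wherever $f_i$ or $g_i$ is a unit, which gives a).
Together the three formulas identify its endomorphism complex with the Koszul complex on $f_i,g_i$, graded modulo $2$.
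Hence $\End(K)$ is the Koszul complex on all $2s$ elements.
If $2s=n$, these elements form a regular sequence, and b) follows.
\end{proof}

Now let $W$ be an isolated singularity, and put $R=S/(W)$.
For two factorizations $P,P'$ of $W$ set
\[
\chi(P,P')=\dim_kH^0(\Hom(P,P'))-\dim_kH^1(\Hom(P,P')).
\]
The cokernels $M$ and $M'$ of $\phi$ and $\phi'$ are maximal Cohen-Macaulay $R$-modules, and
\begin{equation}\label{herbrand}
\chi(P,P')=\dim_k\Ext^2_R(M,M')-\dim_k\Ext^1_R(M,M').
\end{equation}
The free resolution of $M$ has period two, so the long exact sequences for $\Ext_R(M,-)$ close up to exact hexagons.
Therefore the right side of (\ref{herbrand}) is additive on short exact sequences in $M'$.
It vanishes when $M'$ is free, because $R$ is Gorenstein.

\section{Null relations and the strength of a power series}

In this section we prove Theorem \ref{main}. The central notion is the following one.

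\begin{defn}
A \emph{null relation of length $s$} in a local ring $(A,\m)$ is an identity
\[
f_1g_1+\dots+f_sg_s=0,\qquad f_i,g_i\in\m,
\]
such that $J=(f_1,\dots,f_s,g_1,\dots,g_s)$ is $\m$-primary. We call $J$ the \emph{ideal} of the relation.
\end{defn}

\begin{lem}\label{perturb}
Let $(A,\m)$ be a complete Noetherian local ring with a null relation of length $s$ and ideal $J$.
Then every $W\in\m J^2$ can be written as $W=\sum_{i=1}^sf_i'g_i'$, where the $f_i'$ and $g_i'$ together generate $J$.
\end{lem}

\begin{proof}
Let $q=\sum_{i=1}^su_iv_i$ be the hyperbolic quadratic form on $A^{2s}$, and let
\[
b(z,z')=q(z+z')-q(z)-q(z')
\]
be its polar form. The form $b$ is unimodular in every characteristic.
Put $h=(f,g)\in A^{2s}$, so that $q(h)=0$.
Since $W\in\m J^2$, there is a quadratic form $c$ with coefficients in $\m$ such that
\[
W=c(h)=(q+c)(h).
\]

We construct matrices $C_j\equiv\mathrm{id}$ modulo $\m$, for $j\geq1$, such that the quadratic form $e_j=q+c-q\circ C_j$ has coefficients in $\m^j$.
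Take $C_1=\mathrm{id}$.
Given $C_j$, the unimodularity of $b$ lets us write $e_j(z)=b(z,B_jz)$ for a matrix $B_j$ with entries in $\m^j$.
With $C_{j+1}=C_j+B_j$ we get
\[
e_{j+1}(z)=b(z-C_jz,B_jz)-q(B_jz),
\]
which has coefficients in $\m^{j+1}$.
The $C_j$ converge to an invertible matrix $C$ with $q\circ C=q+c$.
Thus $W=q(Ch)$, and the entries of $Ch$ generate $J$.
\end{proof}

\begin{lem}\label{relations}
The ring $S$ has the following null relations.
\begin{itemize}
\item[a)] If $k$ has characteristic $p>0$, one of length $\lceil n/2\rceil+1$ whose ideal contains $x_1^p,\dots,x_n^p$.
\item[b)] For every $k$, one of length $\lceil3n/4\rceil$ whose ideal contains $x_1^2,\dots,x_n^2$.
\end{itemize}
\end{lem}

\begin{proof}
For a), let $l=\lceil n/2\rceil$, put $x_{n+1}=0$ if $n$ is odd, and set $Q=\sum_{i=1}^lx_{2i-1}x_{2i}$.
The additivity of the Frobenius map gives
\begin{equation}\label{frobenius-relation}
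\sum_{i=1}^lx_{2i-1}^p\cdot x_{2i}^p-Q\cdot Q^{p-1}=0.
\end{equation}

For b), write $n=4a+r$ with $0\leq r\leq3$, and form $a$ disjoint groups of four variables.
Each group $x,y,z,w$ satisfies
\[
x^2\cdot y^2-z^2\cdot w^2-(xy-zw)\cdot(xy+zw)=0.
\]
For each remaining variable $x$ we use the relation $x\cdot0=0$.
The sum of all these identities has $3a+r=\lceil3n/4\rceil$ terms.
\end{proof}

We can now prove the upper bounds.

\begin{thm}\label{upper}
Let $0\neq W\in S$, and assume that one of the following holds.
\begin{itemize}
\item[a)] The field $k$ has characteristic $p>0$, $W\in\m^{n(p-1)+p+2}$, and $s=\lceil n/2\rceil+1$.
\item[b)] The field $k$ is arbitrary, $W\in\m^{n+4}$, and $s=\lceil3n/4\rceil$.
\end{itemize}
Then $s(W)\leq s$, and $W$ has a reduced punctual factorization of size $2^{s-1}$.
\end{thm}

\begin{proof}
Let $J$ be the ideal of the corresponding relation in Lemma \ref{relations}.
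It contains $x_1^e,\dots,x_n^e$, where $e=p$ in case a) and $e=2$ in case b).
If a monomial $\prod x_i^{m_i}$ has degree at least $n(e-1)+e+1$, then
\[
\sum_i\lfloor m_i/e\rfloor\geq\frac1e\Bigl(\sum_im_i-n(e-1)\Bigr)>1,
\]
so the monomial lies in $J^2$.
Hence $W\in\m^{n(e-1)+e+2}\subset\m J^2$.
The theorem now follows from Lemma \ref{perturb} and Lemma \ref{koszul} a).
\end{proof}

We turn to lower bounds. First, the relation (\ref{frobenius-relation}) is as short as possible.

\begin{prop}\label{shortest}
If $n\geq2$, then every null relation in $S$ has length at least $\lceil n/2\rceil+1$.
\end{prop}

\begin{proof}
The ideal of a relation of length $1$ is principal, so $s\geq2$. We must show that $n\leq2s-2$.
If $f_1,\dots,f_s$ is a regular sequence, then every $g_i$ lies in $(f_1,\dots,f_s)$, and so $n=s\leq2s-2$.
The same holds if $g_1,\dots,g_s$ is a regular sequence.
Otherwise there are primes $\mathfrak{p}\supset(f_1,\dots,f_s)$ and $\mathfrak{q}\supset(g_1,\dots,g_s)$, both of height at most $s-1$.
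Their sum is $\m$-primary.
In a regular local ring the height of a sum of two primes is at most the sum of their heights \cite[Chapter V]{S00}, and hence $n\leq2s-2$.
\end{proof}

A particular $W$ may have a short expression which does not come from a null relation.
To exclude this we use the Euler pairing.

\begin{lem}\label{vanishing}
Let $k$ be algebraically closed, and let $a_1,\dots,a_n\geq2$ be pairwise coprime integers which are invertible in $k$.
Then $\chi(P,P')=0$ for all factorizations $P,P'$ of $W=x_1^{a_1}+\dots+x_n^{a_n}$.
\end{lem}

\begin{proof}
For an $a_1$-th root of unity $\zeta$, let $\sigma_\zeta$ be the automorphism of $S$ which multiplies $x_1$ by $\zeta$ and fixes the other variables.
It fixes $W$. Write $P'=(\phi,\psi)$ and $P'_\zeta=(\sigma_\zeta\phi,\sigma_\zeta\psi)$.

\textbf{Step 1)} We show that $\chi(P,P'_\zeta)=\chi(P,P')$.
Let $a=a_1\cdots a_n$ and $L=k[t,t^{-1}]$.
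Define a homomorphism
\[
\tau:S\rightarrow L[[x_1,\dots,x_n]],\qquad x_i\mapsto t^{a/a_i}x_i.
\]
Since $\tau W=t^aW$, the pair $\mathcal{P}=(t^{-a}\tau\phi,\tau\psi)$ is a factorization of $W$ over the Noetherian ring $L[[x]]$.
Consider the complex $D=\Hom(P\otimes_SL[[x]],\mathcal{P})$, where $P$ is extended along the inclusion.
Differentiating the equation $d^2=W$ shows that each $\partial W/\partial x_i=a_ix_i^{a_i-1}$ acts on $P$ by a null-homotopic map, and so annihilates $H(D)$.
Hence $H^0(D)$ and $H^1(D)$ are finitely generated over the principal ideal domain $L$.

For $\lambda\in k^*$, let $\mathcal{P}_\lambda$ be the specialization of $\mathcal{P}$ at $t=\lambda$.
There is an exact sequence of complexes
\[
0\rightarrow D\xrightarrow{\,t-\lambda\,}D\rightarrow\Hom(P,\mathcal{P}_\lambda)\rightarrow0.
\]
On a finitely generated $L$-module, the dimension of the cokernel of $t-\lambda$ minus that of its kernel is the rank. Therefore
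\[
\chi(P,\mathcal{P}_\lambda)=\rank_LH^0(D)-\rank_LH^1(D),
\]
which does not depend on $\lambda$.
We have $\mathcal{P}_1=P'$.
If $\lambda^{a_1}=1$, then $\lambda^a=1$ and $\lambda^{a/a_i}=1$ for $i\geq2$, so that $\mathcal{P}_\lambda=P'_\zeta$ with $\zeta=\lambda^{a/a_1}$.
Every $\zeta$ arises in this way, since $a/a_1$ is prime to $a_1$.

\textbf{Step 2)} We show that $\sum_\zeta\chi(P,P'_\zeta)=0$.
Put $R=S/(W)$ and $T=k[[x_2,\dots,x_n]]$. Then $R$ is finite and free over $T$, and
\[
R\otimes_TR\cong R[y]\Big/\prod_\zeta(y-\zeta x_1),\qquad y=1\otimes x_1.
\]
The partial products of the factors $y-\zeta x_1$ define a filtration of this bimodule.
Its successive quotients are copies of $R$, one for each $\zeta$, with the right action twisted by $\sigma_\zeta$.
They are free as right modules.

Let $M'$ be the cokernel of $\phi$.
Tensoring with $M'$, we obtain a filtration of $R\otimes_TM'$ whose successive quotients are the cokernels of the matrices $\sigma_\zeta\phi$.
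On the other hand, $M'$ is a maximal Cohen-Macaulay module over the regular ring $T$, hence is free over $T$.
So $R\otimes_TM'$ is a free $R$-module, and the claim follows from the additivity of (\ref{herbrand}).

The two steps together give the equality of integers $a_1\chi(P,P')=0$.
\end{proof}

\begin{thm}\label{lower}
Let $k$ be any field, and let $a_1,\dots,a_n\geq2$ be pairwise coprime integers which are invertible in $k$. Then
\[
s(x_1^{a_1}+\dots+x_n^{a_n})\geq\lfloor n/2\rfloor+1.
\]
\end{thm}

\begin{proof}
Extending the field cannot increase the strength, so we may take $k$ algebraically closed.
Suppose that $W=\sum x_i^{a_i}=\sum_{i=1}^sf_ig_i$, and let $J$ be the ideal generated by the $f_i$ and $g_i$.
It contains the partial derivatives of $W$, and so is $\m$-primary.
By Krull's height theorem, $2s\geq n$.
If $2s=n$, then Lemma \ref{koszul} b) gives $\chi(K,K)=\dim_kS/J>0$ for $K=K(f,g)$, contrary to Lemma \ref{vanishing}.
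Thus $2s>n$.
\end{proof}

Taking for the $a_i$ distinct large primes, we find such series in every power of $\m$.
Together with Theorem \ref{upper} a), this proves Theorem \ref{main}.

\section{Comparison of hypersurfaces}

We now carry out the two steps of Section 3, perturbation and the use of Frobenius, for factorizations which need not be of Koszul type.

\subsection{Deformation of punctual factorizations}
Here $k$ is an arbitrary field.

\begin{prop}\label{deform}
Let $(P,d)$ be a reduced punctual factorization of $V\in S$.
There is an integer $N$ such that every $W\in V+\m^N$ has a reduced factorization of the same size as $P$.
\end{prop}

\begin{proof}
Let $E=\End(P)$, and let $Z\subset E$ be the kernel of $\partial=[d,\cdot\,]$.
Since $Z/\partial E$ has finite length, some power of $\m$ maps $Z$ into $\partial E$.
Combining this with the Artin-Rees lemma for $Z\subset E$, we find $c\geq0$ such that
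\begin{equation}\label{AR}
Z\cap\m^{j+c}E\subset\partial(\m^jE)\qquad\text{for all }j\geq0.
\end{equation}

Put $N=2c+1$, and let $W\in V+\m^N$.
We construct odd elements $d_j\in E$ such that
\[
d_j-d\in\m^{c+1}E,\qquad e_j:=d_j^2-W\cdot\mathrm{id}\in\m^{N+j}E.
\]
Take $d_0=d$, and suppose that $d_j$ is given.
As $e_j$ commutes with $d_j$, we have
\[
\partial e_j=-[d_j-d,e_j]\in Z\cap\m^{N+j+c+1}E.
\]
By (\ref{AR}), $\partial e_j=\partial e'$ for an even element $e'\in\m^{N+j+1}E$.
Then $e_j-e'\in Z\cap\m^{N+j}E$.
A second application of (\ref{AR}) gives an odd element $\delta\in\m^{c+1+j}E$ with $\partial\delta=e_j-e'$.
For $d_{j+1}=d_j-\delta$ we obtain
\[
e_{j+1}=e_j-[d_j,\delta]+\delta^2=e'-[d_j-d,\delta]+\delta^2\in\m^{N+j+1}E.
\]
The $d_j$ converge to an odd endomorphism with square $W\cdot\mathrm{id}$.
It is congruent to $d$ modulo $\m$, so the resulting factorization is reduced.
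\end{proof}

\subsection{Passing from one hypersurface to another}
For the rest of this section $k$ has characteristic $p>0$.

\begin{thm}\label{universal}
Suppose that some $V\in\m$ has a reduced punctual factorization of size $m$.
Then $0$ has a reduced punctual factorization of size $2m$, and there is an integer $N$ such that $\mu(W)\leq2m$ for all non-zero $W\in\m^N$.
In particular, if $V$ is an isolated singularity, then $\mu(W)\leq2\mu(V)$ for all non-zero $W$ of sufficiently large order.
\end{thm}

\begin{proof}
Let $P$ be the given factorization, and let $P^{(p)}$ be obtained from it by raising all matrix entries to the $p$-th power.
The Frobenius map is a ring endomorphism of $S$ and of each localization of $S$.
Hence $P^{(p)}$ is a reduced factorization of $V^p$, and it is punctual, since the same operation can be applied to the contracting homotopies.
Therefore
\[
P^{(p)}\otimes(V,-V^{p-1})
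\]
is a reduced punctual factorization of $0$ of size $2m$.
The remaining assertions follow from Proposition \ref{deform}.
\end{proof}

The factor $2$ disappears on passing to tensor powers.

\begin{cor}\label{test}
For each $n$, let $\mathcal{W}_n$ be a set of isolated singularities in $n$ variables which contains elements of arbitrarily large order.
The following statements are equivalent.
\begin{itemize}
\item[a)] For all $n$, every isolated singularity $V$ in $n$ variables satisfies $\mu(V)\geq2^{n/2-1}$.
\item[b)] As $n\rightarrow\infty$, we have $\min_{W\in\mathcal{W}_n}\mu(W)\geq2^{n/2-o(n)}$.
\item[c)] For all $n$, every reduced punctual factorization of $0$ in $n$ variables has size at least $2^{n/2-1}$.
\end{itemize}
\end{cor}

\begin{proof}
Clearly a) implies b).
Let $P$ be a reduced punctual factorization of size $m$ in $n$ variables.
The tensor product of $t$ copies of $P$ in disjoint sets of variables is reduced, and has size $(2m)^t/2$.
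It is punctual, because a non-maximal prime omits a variable from one of the $t$ sets, and the corresponding factor is contractible there.
By Theorem \ref{universal}, in $nt$ variables there is a reduced punctual factorization of $0$ of size $(2m)^t$, and some $W\in\mathcal{W}_{nt}$ has $\mu(W)\leq(2m)^t$.

If either b) or c) holds, it follows that $(2m)^t\geq2^{nt/2-o(t)}$.
Letting $t\rightarrow\infty$ gives $2m\geq2^{n/2}$.
As $P$ was arbitrary, both a) and c) hold.
\end{proof}

\begin{rem}
For even $n$, the inequality in a) is (\ref{BGS}).
If (\ref{BGS}) holds, then by Theorem \ref{main} every isolated singularity of large order has $\mu(W)$ between $2^{\lceil n/2\rceil-1}$ and $2^{\lceil n/2\rceil}$.
Statement b) concerns all factorizations over $S$, so results on graded factorizations such as \cite{Er21} do not establish it.
\end{rem}

\section{Examples}

\begin{ex}[Brieskorn-Pham singularities]
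Let $k$ have characteristic $p>0$, let $n$ be even, and let $a_1,\dots,a_n$ be distinct primes, each at least $n(p-1)+p+2$.
By Theorems \ref{upper} and \ref{lower}, the strength of $x_1^{a_1}+\dots+x_n^{a_n}$ is exactly $n/2+1$.
When $n=4$ the upper and lower bounds also agree in characteristic zero.
Thus, over every field, the maximal strength of a power series of order at least $8$ in four variables is $3$.
\end{ex}

\begin{ex}[General forms]
Let $k=\mathbb{C}$, let $n\geq8$, and let $W$ be a general form of degree $d\geq2n$.
The hypersurface defined by $W$ in $\mathbb{P}^{n-1}$ contains no line, so the slice rank of $W$ is $n-1$.
By \cite{BBOV23}, strength and slice rank agree for general forms.
Hence $W$ is not a sum of fewer than $n-1$ products of forms of positive degree.
By Theorem \ref{upper} b), it is nevertheless a sum of $\lceil3n/4\rceil<n-1$ products of power series without constant term.
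\end{ex}

\begin{ex}[Differential modules]
A factorization of $0$ is a free differential module in the sense of \cite{ABI07}.
If it is punctual, its homology has finite length.
If it is reduced, its homology is non-zero, since an exact periodic complex of finite free modules over a regular local ring is contractible.
The Koszul factorizations of the relations in Lemma \ref{relations} are therefore differential modules with non-zero homology of finite length.
Their total rank is $2^{\lceil n/2\rceil+1}$ in positive characteristic, and $2^{\lceil3n/4\rceil}$ in every characteristic.

Iyengar-Walker \cite{IW18} ask whether finite free complexes with non-zero homology of finite length have rank at least $a^n$ for a universal constant $a>1$, and they show that $a<1.9605$ is necessary.
For differential modules which are not required to have a free flag, our examples force $a\leq\sqrt2$.
They give no information on finite free complexes.
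\end{ex}

\begin{ex}[Mixed characteristic]
Let $(A,\m)$ be a complete regular local ring of dimension $n$ and of mixed characteristic $(0,p)$.
Choose a system of parameters $p,y_1,\dots,y_{n-1}$, put $y_n=0$, and let $l=\lfloor n/2\rfloor$.
For $Q=\sum_{i=1}^ly_{2i-1}y_{2i}$, the multinomial theorem gives an element $\Delta\in\m$ such that
\[
\sum_{i=1}^ly_{2i-1}^p\cdot y_{2i}^p-Q\cdot Q^{p-1}+p\cdot\Delta=0.
\]
This is a null relation of length $l+2$.
By Lemma \ref{perturb}, every element of a sufficiently high power of $\m$ is a sum of $\lfloor n/2\rfloor+2$ products of non-units.
\end{ex}

\end{document}
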